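\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\R}{\mathbb{R}}

\tikzstyle{vertex}=[circle, draw, fill=black, inner sep=0pt, minimum size=3pt]

\begin{document}

\title[Global rigidity in analytic normed planes]{A short proof of global rigidity for lateration graphs in analytic normed planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bar-joint framework in a normed plane is globally rigid if its edge lengths determine it up to isometry. Dewar and Nixon proved that, when the norm is analytic and non-Euclidean, every $k$-lateration graph with $k\geq 3$ and at least five vertices has a non-empty open set of globally rigid placements, as does the graph formed by two copies of $K_4$ sharing an edge. We give a short, self-contained proof, which also shows that the open set can be taken to be conull. The proof rests on one observation: the distances from far away points to the corners of a triangle determine the norm in the coordinates given by that triangle.
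\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a Euclidean triangle is turned about one of its corners, any fourth point can be carried along at unchanged distances from all three corners. Under a non-Euclidean norm the triangle can still be turned, but the fourth point is usually unable to follow; see Cook, Lovett and Morgan \cite{clm} for an example. We give a direct proof of a precise form of this statement and use it to show that many frameworks are determined by their edge lengths.

Let $X$ be a real normed plane. A \emph{framework} $(G,p)$ consists of a finite simple graph $G=(V,E)$ and a \emph{placement} $p\in X^V$. It is \emph{globally rigid} if every placement of $G$ with the same edge lengths is the image of $p$ under an isometry of $X$. The graph $G$ is \emph{globally rigid in $X$} if some non-empty open set of its placements is globally rigid. We call $X$ \emph{analytic} if it is not Euclidean and its norm is real analytic on $X\setminus\{0\}$.

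Local rigidity in non-Euclidean planes was characterised by Kitson and Power \cite{KP} for the $\ell_q$ norms and by Dewar \cite{D} in general. The study of global rigidity was begun by Dewar and Nixon \cite{DN}. For every analytic normed plane they proved that the graphs $K_5^-$ and $H$ of Figure \ref{fig:small} are globally rigid, that so is every $k$-lateration graph with $k\geq3$ and at least five vertices, and that $K_n$ has an open dense set of globally rigid placements when $n\geq5$. Building on this, Dewar, Hewetson and Nixon \cite{DHN} characterised the globally rigid graphs in analytic normed planes. For the $\ell_q$ planes with $q\geq 4$ an even integer, Sugiyama and Tanigawa \cite{ST} then used algebraic geometry to show that global rigidity is a generic property.

We reprove the above results of \cite{DN}, obtaining an open conull set of globally rigid placements in every case (Theorem \ref{thm:main}). The difficulty in \cite{DN} lies in showing that a generalised rotation or reflection which preserves all distances to a suitably chosen third point is an isometry. The proof there uses Dewar's rigidity theorem, Sard's theorem, the structure of analytic sets in the plane, and a long analysis of how the exceptional rotation angles vary with the third point. We replace all of this by a limit along a ray (Theorem \ref{thm:three}). The limit works for every non-degenerate triangle, so no special points have to be chosen, and it also yields the rigidity of $K_4$.

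Several ingredients are borrowed. The generalised motions come from \cite{DN}, as does the plan of using one copy of $K_4$ to leave finitely many candidate positions and a second to eliminate them. Euclidean arguments of this kind appear in work of Jackson, Jord\'an and Szabadka \cite{JJS} and Tanigawa \cite{T}. The limits we take are Busemann functions of the norm (see \cite{W}), and recovering a linear map from such limits is the idea behind Figiel's theorem on isometric embeddings \cite{F}. Our contribution is to apply this idea to a map that is only known to preserve the distances to three points.

Section \ref{sec:background} fixes notation and lists the standard facts we assume. Section \ref{sec:rigid} reduces the problem to a statement about almost all placements. The limit argument is in Section \ref{sec:motions}, the results on graphs are deduced in Section \ref{sec:global}, and Section \ref{sec:conc} contains two closing comments.

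\section{Background}\label{sec:background}

\subsection{Real analytic functions}

The terms \emph{null}, \emph{conull} and \emph{almost every} refer to Lebesgue measure. Besides Fubini's theorem and the constant rank theorem, we use three basic facts \cite{KrP,M}.
\begin{enumerate}[({A}1)]
\item An analytic function on a connected open subset of $\R^d$ either vanishes identically or has a null zero set.
\item An analytic function on an open interval either vanishes identically or has isolated zeros.
\item An analytic bijection between open subsets of $\R^d$ whose derivative is everywhere invertible has an analytic inverse.
\end{enumerate}

\subsection{Frameworks}

Let $\Gamma$ be the group of linear isometries of $X$. By the Mazur--Ulam theorem \cite[Theorem 3.1.2]{Th}, every isometry of $X$ is an element of $\Gamma$ followed by a translation. To remove the translations we fix a vertex $o$ of $G$ and work in $P:=\{p\in X^V: p_o=0\}$; the translates of an open conull subset of $P$ form an open conull subset of $X^V$. Define
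\[
f_G:P\to\R^E,\qquad p\mapsto\big(\|p_v-p_w\|\big)_{vw\in E}.
\]
Two placements are \emph{equivalent} if they have the same edge lengths. Thus $p\in P$ is globally rigid exactly when $f_G^{-1}(f_G(p))=\Gamma p$. When $\Gamma$ is finite, $p\in P$ is \emph{infinitesimally rigid} if $df_G(p)$ exists and is injective.

\section{Rigidity in analytic normed planes}\label{sec:rigid}

From now on $X$ is an analytic normed plane.

\subsection{Two properties of the norm}

Write $\nu_x$ for the derivative of the norm at $x\neq0$. This linear functional depends continuously on $x$, and homogeneity and the triangle inequality give
\[
\nu_x(x)=\|x\|,\qquad |\nu_x(v)|\leq\|v\|,\qquad \nu_{\pm tx}=\pm\nu_x\quad(t>0).
\]
Both parts of the next lemma are well known.

\begin{lem}\label{lem:norm}
\begin{enumerate}[(i)]
\item If $x,v\in X$ are linearly independent, then so are $\nu_x,\nu_v$.
\item The group $\Gamma$ is finite.
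\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose not. Both functionals have dual norm $1$, so after rescaling and a change of sign we have $\|x\|=\|v\|=1$ and $\nu_x=\nu_v$. Then $\nu_x=1$ on the line through $x$ and $v$, so the norm is at least $1$ on this line. By convexity it equals $1$ between $x$ and $v$. By (A2) it equals $1$ on the whole line, which is impossible.

(ii) Being compact, $\Gamma$ preserves an inner product, so it is a closed subgroup of $O(2)$. If it were infinite it would contain every rotation, and $X$ would be Euclidean.
\end{proof}

The set of pairs $(p,q)\in P\times P$ with $f_G(p)=f_G(q)$ and $q\notin\Gamma p$ is the intersection of a closed set and an open set. It is therefore $\sigma$-compact, and so is its projection, the set of placements that are not globally rigid. In particular that set is measurable. By Fubini's theorem, we may show it is null by placing the vertices one at a time, each outside a null set that depends on the earlier choices.

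\subsection{Open sets of globally rigid placements}

The following is a version of the averaging theorem of Connelly and Whiteley \cite{CW} and of its normed analogue \cite[Theorem 3.10]{DN}. Its proof is valid in any finite dimensional normed space.

\begin{lem}\label{lem:open}
Let $G$ be connected and let $p\in P$ be globally rigid. If $f_G$ is injective on an open neighbourhood $U$ of $p$, then every placement sufficiently near $p$ is globally rigid.
\end{lem}

\begin{proof}
As $G$ is connected, $f_G$ is proper. Hence $f_G(P\setminus\Gamma U)$ is closed, and by hypothesis it does not contain $f_G(p)$. So for $q\in U$ near $p$, the fibre of $f_G$ through $q$ lies in $\Gamma U$. Since $f_G$ is $\Gamma$-invariant and injective on $U$, this fibre is $\Gamma q$.
\end{proof}

\begin{prop}\label{prop:open}
If almost every placement of a connected graph $G$ is globally rigid, then $G$ has an open conull set of placements that are both globally and infinitesimally rigid.
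\end{prop}

\begin{proof}
The injective placements in $P$ form the complement of finitely many subspaces of codimension $2$. This is a connected open conull set on which $f_G$ is analytic. Let $R$ be the open subset of it on which $df_G$ has its largest rank. Applying (A1) to a minor shows that $R$ is conull.

Some point of $R$ is globally rigid, and so lies in a finite fibre of $f_G$. By the constant rank theorem, the largest rank must be $\dim P$. Thus every point of $R$ is infinitesimally rigid and has a neighbourhood on which $f_G$ is injective. The globally rigid points of $R$ form a conull set, which is open by Lemma \ref{lem:open}.
\end{proof}

\section{Generalised rigid body motions}\label{sec:motions}

\subsection{Distances to two points}

Fix an orientation of $X$. The \emph{sides} of a non-zero point $z$ are the open half-planes $\H_z^\pm:=\{x:\pm\det(z,x)>0\}$. Put
\[
\delta_z(x):=(\|x\|,\|x-z\|),\qquad
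\Delta_z:=\big\{(r,s): \big|r-\|z\|\big|<s<r+\|z\|\big\}.
\]
The next lemma is the familiar description of how two circles meet in a strictly convex plane; compare \cite[Section 4.1]{DN}.

\begin{lem}\label{lem:two}
For either sign, $\delta_z$ maps $\H_z^\pm$ bijectively onto $\Delta_z$, and the inverse is an analytic function of $(z,r,s)$. No point of the line $\R z$ is mapped into $\Delta_z$.
\end{lem}

\begin{proof}
At the two points of $\R z$ with norm $r$, the values of $\|x-z\|$ are $|r-\|z\||$ and $r+\|z\|$. This proves the last claim. For $x\notin\R z$, the derivative $(\nu_x,\nu_{x-z})$ of $\delta_z$ is invertible by Lemma \ref{lem:norm}(i). Hence $\|x-z\|$ has no critical point on the arc $\{x\in\H_z^\pm:\|x\|=r\}$, and so it runs strictly monotonically between those two values. This gives the bijection. For analyticity, apply (A3) to $(z,x)\mapsto(z,\delta_z(x))$.
\end{proof}

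Suppose that $\|z'\|=\|z\|$, so that $\Delta_{z'}=\Delta_z$. For any side $\H$ of $z$ and any side $\H'$ of $z'$, the lemma gives a unique map
\[
g:\H\to\H'\qquad\text{with}\qquad\delta_{z'}\circ g=\delta_z,
\]
and $g$ is an analytic bijection. We call these four maps the \emph{motions from $z$ to $z'$}. Their inverses are the motions from $z'$ to $z$. If $x\notin\R z$ and $\delta_{z'}(x')=\delta_z(x)$, then $x'=g(x)$ for one of the motions $g$.

\subsection{Distances to three points}

We come to the key step.

\begin{thm}\label{thm:three}
Let $y,z\in X$ be linearly independent, let $y',z'\in X$ with $\|z'\|=\|z\|$, and let $A$ be the linear map with $Ay=y'$ and $Az=z'$. Then the following holds for all $x$ in an open conull subset of $X$: if $x'\in X$ satisfies
\begin{equation}\label{eq:three}
\|x'\|=\|x\|,\qquad\|x'-z'\|=\|x-z\|,\qquad\|x'-y'\|=\|x-y\|,
\end{equation}
then $A\in\Gamma$ and $x'=Ax$.
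\end{thm}

\begin{proof}
For each motion $g:\H\to\H'$ from $z$ to $z'$, consider the function
\[
F_g(x):=\|g(x)-y'\|-\|x-y\|\qquad(x\in\H).
\]
It is continuous, and it is analytic away from at most two points, whose removal leaves $\H$ connected. By (A1), either $F_g\equiv0$ or its zero set is null. Discard $\R z$ and those zero sets that are null; an open conull subset of $X$ remains. For $x$ in this subset, every solution of \eqref{eq:three} has the form $x'=g(x)$ with $F_g\equiv0$. So we assume that $F_g\equiv0$, and must prove that $A\in\Gamma$ and $g=A|_\H$.

Observe first that if $\|x_n\|=n$ and $x_n/n\to u$, then
\begin{equation}\label{eq:limit}
n-\|x_n-v\|\longrightarrow\nu_u(v)\qquad\text{for all }v\in X.
\end{equation}
Indeed, for large $n$ the mean value theorem writes the left side as $\nu_{\xi_n}(v)$ with $\xi_n$ between $x_n-v$ and $x_n$, and $\nu_{\xi_n}=\nu_{\xi_n/n}\to\nu_u$.

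Now take a unit vector $u\in\H$, and put $x_n:=nu$ and $x_n':=g(x_n)$. Each pair $x_n,x_n'$ satisfies \eqref{eq:three}. In particular $\|x_n'\|=n$, so along a subsequence $x_n'/n$ converges to a unit vector $u'$. Applying \eqref{eq:limit} to the other two equations of \eqref{eq:three} gives
\[
\nu_{u'}(z')=\nu_u(z)\qquad\text{and}\qquad\nu_{u'}(y')=\nu_u(y).
\]
As $y,z$ is a basis, this says that $\nu_{u'}\circ A=\nu_u$. Therefore
\[
\|Au\|\geq\nu_{u'}(Au)=\nu_u(u)=1.
\]
Since $\H\cup(-\H)$ is dense, $\|Av\|\geq\|v\|$ for all $v\in X$. In particular $A$ is invertible and $y',z'$ are linearly independent. The same argument now applies to $g^{-1}$ and $A^{-1}$ and gives the reverse inequality. Hence $A\in\Gamma$.

Finally, $F_g\equiv0$ shows that $g(y)=y'$ if $y\in\H$, and that $g^{-1}(y')=y$ if $y'\in\H'$. So $y\in\H$ if and only if $y'\in\H'$, which means that $A(\H)=\H'$. Since also $\delta_{z'}\circ A=\delta_z$, the uniqueness of motions gives $g=A|_\H$.
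\end{proof}

The generalised rotations and reflections of \cite{DN}, and their compositions, satisfy the hypotheses on $g$ in the next corollary. It therefore contains the two technical results \cite[Theorems 4.13 and 4.14]{DN}, in which $z$ must be a so-called normal point and $y$ must avoid a meagre set. We will not need it later.

\begin{cor}\label{cor:motion}
Let $y,z$ be linearly independent, and let $g:X\to X$ be a continuous injection with $\|g(x)\|=\|x\|$ and $\|g(x)-g(z)\|=\|x-z\|$ for all $x$. If $g$ is not an isometry, then the set of $x$ with $\|g(x)-g(y)\|\neq\|x-y\|$ is open and conull.
\end{cor}

\begin{proof}
The set is open. If it is not conull, Theorem \ref{thm:three} gives $A\in\Gamma$ with $Ay=g(y)$ and $Az=g(z)$. Then $h:=A^{-1}\circ g$ satisfies $\delta_z\circ h=\delta_z$, so by continuity it restricts on each side of $z$ to a motion from $z$ to $z$. It maps the side containing $y$ onto itself because $h(y)=y$, and the other side onto itself because it is injective. Hence $h$ is the identity on both sides, and $g=A$ by continuity.
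\end{proof}

\section{Global rigidity in analytic normed planes}\label{sec:global}

\subsection{Two copies of \texorpdfstring{$K_4$}{K4}}

We write placements of $K_4$ as quadruples of points.

\begin{lem}\label{lem:k4}
Let $y,z$ be linearly independent and let $W\subset X$ be finite. For almost every $x$, the placements $(0,z',y',x')$ of $K_4$ that are equivalent to $(0,z,y,x)$ have the following properties.
\begin{enumerate}[(i)]
\item Each one with $z'\in W$ is the image of $(0,z,y,x)$ under an element of $\Gamma$.
\item Only finitely many points $z'$ occur among them.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma \ref{lem:two}, each $z'\in W$ of norm $\|z\|$ allows only two positions for $y'$, and these do not depend on $x$. Apply Theorem \ref{thm:three} to each of these finitely many pairs $y',z'$.

(ii) The circle $C:=\{w:\|w\|=\|z\|\}$ is a compact connected analytic curve. We may assume that $x\notin\R z$ and $\delta_z(x)\neq\delta_z(y)$. For $w\in C$, let $x^\pm(w)$ and $y^\pm(w)$ be the images of $x$ and $y$ in $\H_w^\pm$ under the motions from $z$ to $w$. They are analytic in $w$ by Lemma \ref{lem:two}. A point $w$ occurs as $z'$ exactly when
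\[
\|x^\sigma(w)-y^\tau(w)\|=\|x-y\|\qquad\text{for some signs }\sigma,\tau.
\]
The points $x^\sigma(w)$ and $y^\tau(w)$ are distinct, since $\delta_w$ takes different values at them. So the left side is analytic on $C$, and by (A2) either finitely many points of $C$ occur or all of them do. Since $\Gamma$ is finite, we can fix $w_0\in C\setminus\Gamma z$. By (i), applied to the set $\{w_0\}$, the point $w_0$ does not occur for almost every $x$.
\end{proof}

The graph $H$ is the union of two copies of $K_4$ with vertex sets $\{o,a,b_1,c_1\}$ and $\{o,a,b_2,c_2\}$. The graph $K_5^-$, which is $K_5$ with one edge deleted, has the same description with $b_1=b_2$ (Figure \ref{fig:small}). One argument handles both.

\begin{figure}[htp]
\begin{tikzpicture}[scale=0.9]
\node[vertex,label=below:$o$] (o) at (0,0) {};
\node[vertex,label=left:$a$] (a) at (0,1.1) {};
\node[vertex,label=above:{$b_1=b_2$}] (b) at (0.7,2.2) {};
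\node[vertex,label=left:$c_1$] (c) at (-1.9,1.6) {};
\node[vertex,label=right:$c_2$] (d) at (2,0.8) {};
\draw[thick] (o)--(a)--(b)--(o) (c)--(o) (c)--(a) (c)--(b) (d)--(o) (d)--(a) (d)--(b);
\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=0.9]
\node[vertex,label=below:$o$] (o) at (0,0) {};
\node[vertex,label=above:$a$] (a) at (0,2) {};
\node[vertex,label=above:$b_1$] (b) at (-2,2) {};
\node[vertex,label=below:$c_1$] (c) at (-2,0) {};
\node[vertex,label=above:$b_2$] (e) at (2,2) {};
\node[vertex,label=below:$c_2$] (d) at (2,0) {};
\draw[thick] (o)--(a)--(b)--(c)--(o)--(b) (a)--(c) (a)--(e)--(d)--(o)--(e) (a)--(d);
\end{tikzpicture}
\caption{$K_5^-$ and $H$, each as a union of two copies of $K_4$.}
\label{fig:small}
\end{figure}

\begin{thm}\label{thm:small}
Almost every placement of $K_5^-$, and almost every placement of $H$, is globally rigid in $X$.
\end{thm}

\begin{proof}
Place $o$ at $0$ and choose the positions $z,y_1,x_1,y_2,x_2$ of $a,b_1,c_1,b_2,c_2$ in turn, as follows. Each choice excludes only a null set.
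\begin{enumerate}[(1)]
\item Take $z$ fixed by no element of the finite group $\Gamma$ except the identity.
\item Take $y_1\notin\R z$, and take $x_1$ as in Lemma \ref{lem:k4} for $y_1$, $z$ and the set $\{z\}$. Let $W$ be the finite set of points $z'$ in part (ii) of that lemma.
\item Take $y_2\notin\R z$ (for $K_5^-$ we already have $y_2=y_1$), and take $x_2$ as in Lemma \ref{lem:k4} for $y_2$, $z$ and the set $W$.
\end{enumerate}
Call the resulting placement $p$, and let $q\in P$ be equivalent to $p$. The first copy of $K_4$ forces $q_a\in W$. By (3), after applying an element of $\Gamma$ to $q$ we may assume that $q=p$ on the second copy. Now $q_a=z$, so by (2) there is $B\in\Gamma$ with $q=Bp$ on the first copy. As $Bz=z$, (1) shows that $B$ is the identity. Hence $q=p$.
\end{proof}

\subsection{Lateration graphs}

Further vertices are added by means of the following lemma, which is \cite[Lemma 5.5]{DN}.

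\begin{lem}\label{lem:add}
Let $(G,p)$ be globally rigid, and add a new vertex that has three neighbours in non-collinear positions. Then the enlarged framework is globally rigid for an open conull set of positions of the new vertex.
\end{lem}

\begin{proof}
Translate so that the three neighbours are at $0,z,y$. Any equivalent placement of the enlarged graph can be moved by an isometry so as to agree with $p$ on $G$. Now apply Theorem \ref{thm:three} with $y'=y$ and $z'=z$.
\end{proof}

A \emph{$k$-lateration graph} is built from $K_k$ by repeatedly adding a vertex joined to any $k$ existing vertices. We can now prove the main theorem, which contains \cite[Theorems 5.3, 5.4, 5.6 and 5.7]{DN}.

\begin{thm}\label{thm:main}
Let $X$ be an analytic normed plane. Suppose that $G$ has a spanning subgraph built from $K_5^-$ or $H$ by adding zero or more vertices in turn, each joined to three existing vertices. Then $G$ has an open conull set of placements in $X$ that are globally and infinitesimally rigid. In particular:
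\begin{enumerate}[(i)]
\item this holds for $K_5^-$, for $H$, for $K_n$ with $n\geq5$, and for every $k$-lateration graph with $k\geq3$ and at least five vertices;
\item for every $n\geq6$, some graph on $n$ vertices is globally rigid in $X$ but not in the Euclidean plane.
\end{enumerate}
\end{thm}

\begin{proof}
Almost every placement has no three collinear points, and adding edges preserves global rigidity. So Theorem \ref{thm:small}, Lemma \ref{lem:add} and Fubini's theorem show that almost every placement of $G$ is globally rigid. Proposition \ref{prop:open} then gives the first statement.

For the complete and lateration graphs in (i), the first five vertices span a graph containing $K_5^-$, and each later vertex has at least three earlier neighbours. For (ii), add $n-6$ vertices to $H$, each joined to $o$, $a$ and $b_1$. Take any placement of this graph in the Euclidean plane with no three collinear points. Reflecting $b_2$ and $c_2$ in the line through $o$ and $a$ preserves the edge lengths but changes the distance from $b_1$ to $b_2$.
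\end{proof}

\section{Concluding remarks}\label{sec:conc}

\noindent\textbf{1. Other graphs.} By \cite{DHN}, a graph with at least two vertices is globally rigid in an analytic normed plane exactly when it is $2$-connected and contains two edge-disjoint spanning trees after the deletion of any edge. That theorem provides a non-empty open set of globally rigid placements. We obtain a conull set for the graphs of Theorem \ref{thm:main}, but have not proved this for the whole class.

\medskip

\noindent\textbf{2. Other norms.} The limit \eqref{eq:limit} needs only a continuously differentiable norm, and the motions exist whenever the norm is also strictly convex. So in any smooth and strictly convex plane, a motion that preserves the distance to a third, non-collinear point throughout a half-plane is the restriction of a linear isometry. Analyticity is needed in our proof to reach that hypothesis from a set of positive measure, to count zeros in Lemma \ref{lem:k4}, and to control the rank in Proposition \ref{prop:open}.

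\end{document}
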